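\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\gP}{\widetilde{\mathfrak{P}}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\LTer}{\mathrm{LTer}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ev}{\mathrm{ev}}

\title[An equivariant Littlewood--Richardson rule]{An equivariant Littlewood--Richardson rule\\ for forest and grove polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E05, 05E14}

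\begin{document}

\begin{abstract}
We give a Littlewood--Richardson rule for double forest polynomials. Every structure coefficient is a sum of products of positive roots, indexed by subwords of explicit words attached to a labeling of the target forest. Special cases are equivariant Pieri rules and the equivariant shuffle rule asked for by Bergeron, Gagnon, Nadeau, Spink, and Tewari. We prove the rule for double grove polynomials, a common deformation of double forest and grove polynomials that we introduce, and thereby obtain the positivity expected in equivariant $K$-theory. The product may have any number of factors, and any factor may be a double Grothendieck polynomial.
\end{abstract}

\maketitle

\section{Introduction}

The structure coefficients of a Schubert basis are positive for geometric reasons, and one would like to know what they count. For the flag variety, the first answers were Monk's formula~\cite{Monk} and the Pieri formulas~\cite{Sottile}. In equivariant cohomology the coefficients are polynomials in the simple roots with nonnegative coefficients, by a theorem of Graham~\cite{Graham}. Anderson, Griffeth, and Miller~\cite{AGM} proved the corresponding statement in equivariant $K$-theory. A combinatorial rule should display this positivity term by term, as Billey's subword formula~\cite{Billey} does for restrictions to fixed points.

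The same questions arise for the quasisymmetric flag variety of Bergeron, Gagnon, Nadeau, Spink, and Tewari~\cite{BGNSTQF}. There the role of Schubert polynomials is played by the forest polynomials of Nadeau and Tewari~\cite{NT}. Their equivariant versions are the double forest polynomials $\fP_F(\bx;\bt)$ of~\cite{BGNST}, and their $K$-theoretic versions are the grove polynomials of Nadeau, Spink, and Tewari~\cite{NSTGrove}.

Products of ordinary forest polynomials are well understood. Nadeau and Tewari~\cite{NT} proved positivity by a shuffle argument, and Samuel~\cite{Samuel} turned this into an enumerative rule. The Monk product is multiplicity-free~\cite{NST} and defines the order studied by Bansal~\cite{Bansal}. Less is known about the two deformations. Their structure coefficients were proved positive by straightening algorithms, in~\cite{BGNST} and~\cite{NSTGrove} respectively, and \cite[Question~1.2]{BGNST} asks for explicit rules. Bai, Li, and Wang~\cite{BLW} found the equivariant Monk rule, which treats a factor of degree one, together with non-equivariant Pieri rules. To our knowledge, no explicit equivariant rule was available for a general factor of higher degree, even in the Pieri case.

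Our first result treats two arbitrary factors. A \emph{$2$-diagram} $D$ on an indexed forest $H$ gives each node of $H$ a color and a letter, subject to one pair of inequalities per node. These data determine two explicit words, and $D$ selects a subword $w^1$ of the first and a subword $w^2$ of the second. Some letters are forced, and each of the others carries a positive root $t_j-t_i$, $i<j$. The details are in Section~\ref{sec:diagrams}.

\begin{theorem}[Equivariant Littlewood--Richardson rule, Corollary~\ref{cor:forest}]\label{thm:intro1}
For all indexed forests $F$ and $G$,
\[
\fP_F(\bx;\bt)\,\fP_G(\bx;\bt)=\sum_H\Big(\sum_D\wt_0(D)\Big)\fP_H(\bx;\bt).
\]
Here $D$ runs over the $2$-diagrams on $H$ in which $w^1$ and $w^2$ are Sylvester words of $F$ and $G$, and $\wt_0(D)$ is the product of the positive roots carried by the selected letters.
\end{theorem}

This is a specialization of a $K$-theoretic statement. In Section~\ref{sec:grove} we construct \emph{double grove polynomials} $\gP_F$. They depend on a parameter $\beta$, and they reduce to double forest polynomials at $\beta=0$ and to grove polynomials at $\bt=0$. Roots are now written $t_j\ominus t_i=(t_j-t_i)/(1+\beta t_i)$. For a forest $X$, put $P_X=\gP_X$ and let $|X|$ be the number of internal nodes. For a permutation $X$, let $P_X$ be the double Grothendieck polynomial and $|X|$ the length.

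\begin{theorem}[$K$-theoretic rule, Theorem~\ref{thm:main}]\label{thm:intro2}
Let each of $X_1,\dots,X_r$ be an indexed forest or a permutation. Then
\[
P_{X_1}\cdots P_{X_r}=\sum_H\Big(\sum_D\beta^{\sum_j(|w^j|-|X_j|)}\,\wt(D)\Big)\gP_H,
\]
where $D$ runs over the $r$-diagrams on $H$ in which each $w^j$ is a word for $X_j$. Every $\wt(D)$ is a product of factors $t_j\ominus t_i$ with $i<j$. In particular, all coefficients lie in $\Z_{\ge0}[\beta,\,t_2\ominus t_1,\,t_3\ominus t_2,\dots]$.
\end{theorem}

The theorem contains the $h$- and $e$-Pieri rules, equivariantly and in $K$-theory (Corollary~\ref{cor:pieri}), and a product rule for grove polynomials (Corollary~\ref{cor:grove}). It also gives a shuffle rule for double fundamental quasisymmetric polynomials (Corollary~\ref{cor:shuffle}), which answers \cite[Question~1.2(3)]{BGNST}.

For $r=1$ and $\beta=0$, the theorem expands any double Schubert polynomial in double forest polynomials, as asked in \cite[Question~1.2(1)]{BGNST}. Lee~\cite{Lee} gave earlier rules for the double Schur case and for the non-equivariant expansion of Grothendieck polynomials in grove polynomials. Graham-positivity is also the subject of work of Spink and Tewari~\cite{ST} on long range divided differences. We have not compared the case $r=1$, $\beta=0$ with their results, and we claim no priority for it.

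Like \cite{BGNST} and \cite{BLW}, we extract coefficients with divided differences and a Leibniz rule. Our extractors deform those of \cite{BGNST}, and the distinction between left and right children comes from \cite{NSTGrove}. The factors $1+au_i$ are modeled on Fomin and Kirillov~\cite{FK}. The new step is to keep one variable free and record its position by a marker. A divided difference of two marked functionals is then a positive sum of marked functionals, with coefficients independent of the free variable (Lemma~\ref{lem:cross}). This replaces straightening by a closed formula at each node.

Our rule does not collect terms. For a factor of degree one, the formula of \cite{BLW} is more economical, since it writes each off-diagonal coefficient of degree one as a single root. Also, we work with polynomials throughout, and we do not prove a geometric interpretation of $\gP_F$ when $\beta$ and $\bt$ are both nonzero.

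Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:marked} introduces marked functionals and double grove polynomials. Section~\ref{sec:rule} defines diagrams and proves the rule. Section~\ref{sec:special} derives the Pieri and shuffle rules.

\section{Preliminaries}\label{sec:prelim}

This section sets up forests, the words attached to them, and the known families of polynomials. Our notation for forests follows \cite{BLW}.

\subsection{Indexed forests and words}

All trees are planar complete binary trees. The children of an internal node $v$ are $v_L$ and $v_R$, and $A\vee B$ is the tree whose root has subtrees $A$ and $B$.

\begin{definition}
A \textbf{forest on $[a,b]$} is a finite sequence of trees, its \textbf{components}, with leaves indexed $a,\dots,b$ from left to right. An \textbf{indexed forest} is a forest on some $[1,N]$, taken up to adding trivial trees on the right. We write $|F|$ for the number of internal nodes of $F$.

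For an internal node $v$, let $\rho(v)$ be the first leaf below $v$. The \textbf{label} $\gamma(v)$ is the last leaf of the subtree at $v_L$. A node is \textbf{terminal} if both its children are leaves, and $\LTer(F)$ is the set of labels of terminal nodes.
\end{definition}

A subtree with leaves $[a,b]$ uses each of the labels $a,\dots,b-1$ exactly once.

\begin{definition}
A word $w=w_1\cdots w_\ell$ in positive integers is a \textbf{word for the forest $F$} if its set of letters is the set of labels of $F$, and every copy of the label of a node precedes every copy of the labels of its internal children. If no letter is repeated, it is a \textbf{Sylvester word} of $F$.

It is a \textbf{word for the permutation $\sigma$} if the Demazure product $s_{w_1}*\cdots*s_{w_\ell}$ is $\sigma$. Here $\tau*s_i$ is the longer of $\tau$ and $\tau s_i$. We write $|w|=\ell$.
\end{definition}

Let $\Lambda$ be the ring $\Z[\beta,t_1,t_2,\dots]$ with all $1+\beta t_i$ inverted. When convenient we extend scalars by further indeterminates $z$ and the inverses of $1+\beta z$. Put $a\ominus b=(a-b)/(1+\beta b)$, so that
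\begin{equation}\label{eq:add}
a\ominus c=(a\ominus b)+(b\ominus c)+\beta(a\ominus b)(b\ominus c).
\end{equation}

\begin{definition}\label{def:u}
For $a\le i<b$, define $u_i$ on the free $\Lambda$-module spanned by the forests on $[a,b]$ as follows.
\begin{enumerate}
\item If the leaves $i$ and $i+1$ lie in different components $A$ and $B$ of $F$, then $u_iF$ is obtained by replacing $A,B$ with $A\vee B$.
\item If $i$ is the label of the root of a component, then $u_iF=\beta F$.
\item Otherwise $u_iF=0$.
\end{enumerate}
We write $u_w=u_{w_1}\cdots u_{w_\ell}$ and $y_i(a)=1+au_i$. The forest whose trees are all trivial is denoted by $\one$.
\end{definition}

Clearly $u_i^2=\beta u_i$. Together with \eqref{eq:add}, this gives
\begin{equation}\label{eq:y}
y_i(a\ominus b)\,y_i(b\ominus c)=y_i(a\ominus c),\qquad y_i(a\ominus b)^{-1}=y_i(b\ominus a).
\end{equation}

\begin{lemma}\label{lem:words}
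If $w$ is a word for $F$, then $u_w\one=\beta^{|w|-|F|}F$. If $w$ is a word for no forest, then $u_w\one=0$.
\end{lemma}

\begin{proof}
Write $w=iw'$ and use induction on $|w|$. Suppose that $w$ is a word for $F$. Then $i$ labels a root of $F$. If $i$ occurs in $w'$, then $w'$ is a word for $F$ and $u_i$ contributes $\beta$. Otherwise $w'$ is a word for $F$ with this root removed, and $u_i$ restores the root.

Conversely, suppose that $u_w\one\ne0$. Then $w'$ is a word for some $F'$, and $i$ is either a root label of $F'$ or not a label of $F'$. In the first case $w$ is a word for $F'$, and in the second it is a word for $u_iF'$.
\end{proof}

\subsection{Double forest and double Grothendieck polynomials}

Let $F$ be an indexed forest and $f\in\Z[\bt][\bx]$. Remove the internal nodes of $F$ one at a time, always choosing a terminal one. When we remove a node $v$ whose children are currently the $i$th and $(i+1)$st leaves, replace $f$ by
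\[
\frac{f(\dots,x_{i-1},x_i,t_{\gamma(v)},x_{i+1},\dots)-f(\dots,x_{i-1},t_{\gamma(v)},x_i,x_{i+1},\dots)}{x_i-t_{\gamma(v)}},
\]
where $\gamma(v)$ is the label in $F$. At the end, substitute $x_j=t_{b_j}$ for all $j$, where $b_j$ is the last leaf of the $j$th component of $F$. The result is the quantity $[\ev\star E_F]f$ of \cite{BGNST}.

\begin{theorem}[{\cite[Theorem~10.10]{BGNST}}]\label{thm:BGNST}
The double forest polynomials form a $\Z[\bt]$-basis of $\Z[\bt][\bx]$, and the coefficient of $\fP_F(\bx;\bt)$ in $f$ is $[\ev\star E_F]f$.
\end{theorem}

Let $\partial_i=(1-s_i)/(x_i-x_{i+1})$ and $\hat\pi_i=(1+\beta x_i)\partial_i$. Then $\hat\pi_i^2=\beta\hat\pi_i$. The double Grothendieck polynomials $\fG_\sigma\in\Lambda[\bx]$ of \cite{LS,FK} are normalized here so that the longest element of $S_n$ gives $\prod_{i+j\le n}(x_i\ominus t_j)$. At $\beta=0$ they are the double Schubert polynomials. We use two standard properties:
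\begin{equation}\label{eq:groth}
\fG_\sigma(\bt;\bt)=\delta_{\sigma,\mathrm{id}},\qquad
\hat\pi_i\fG_\sigma=\begin{cases}\fG_{\sigma s_i}+\beta\fG_\sigma&\sigma s_i<\sigma,\\ 0&\sigma s_i>\sigma.\end{cases}
\end{equation}

\section{Marked functionals}\label{sec:marked}

This section constructs the functionals that extract coefficients, and the basis dual to them.

\subsection{Extractors and markers}

A \textbf{functional} on $[a,b]$ is a $\Lambda$-linear map $\varphi=\varphi(z)\colon\Lambda[x_a,\dots,x_b]\to\Lambda[z]$. We write $\varphi(t_g)$ for the result of substituting $z=t_g$. Given functionals $\varphi$ on $[a,g]$ and $\psi$ on $[g+1,b]$, define $\varphi\psi$ on $[a,b]$ by $(\varphi\psi)(fh)=\varphi(f)\psi(h)$, and put
\[
D^L(\varphi,\psi)=\frac{\varphi(z)\psi(t_g)-\varphi(t_g)\psi(z)}{z\ominus t_g},\qquad
D^R(\varphi,\psi)=\frac{\varphi(t_g)\psi(z)-\varphi(z)\psi(t_g)}{t_g\ominus z}.
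\]
These are functionals, because the numerators vanish at $z=t_g$. They are related by
\begin{equation}\label{eq:LR}
D^R(\varphi,\psi)=\big(1+\beta(z\ominus t_g)\big)D^L(\varphi,\psi).
\end{equation}

\begin{definition}
For a tree $T$ with indexed leaves, define functionals $T^L$ and $T^R$ recursively. If $T$ is the single leaf $i$, both are the substitution $x_i\mapsto z$. If $T=A\vee B$, then
\[
T^L=D^L(A^L,B^R),\qquad T^R=D^R(A^L,B^R).
\]
The \textbf{extractor} of a forest $F$ with components $T_1,\dots,T_k$ and last leaves $b_1,\dots,b_k$ is
\[
I_F=T_1^L(t_{b_1})\cdots T_k^L(t_{b_k}).
\]
\end{definition}

For an indexed forest $F$, we compute $I_F(f)$ on any sufficiently large $[1,N]$. At $\beta=0$, the operations $D^L$ and $D^R$ both become the divided difference that removes one node. Hence $I_F$ becomes $[\ev\star E_F]$.

We treat forests and permutations together, by means of two models. For each interval $[a,b]$, a model has a $\Lambda$-module $M_{[a,b]}$ with an element $\one$ and operators $u_a,\dots,u_{b-1}$. It has an associative bilinear concatenation $M_{[a,g]}\times M_{[g+1,b]}\to M_{[a,b]}$, written $m|m'$. It also has functionals $J_p(m;z)$ on $[a,b]$ that are linear in $m$, one for each \textbf{marker} $p\in[a,b]$.

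\begin{definition}
In the \textbf{forest model}, $M_{[a,b]}$ and $u_i$ are as in Definition~\ref{def:u}, and concatenation places forests side by side. The functional $J_p(F;z)$ is a product over the components $T$ of $F$. If $T$ has leaves $[c,d]$, its factor is
\[
\begin{cases}
T^L(t_d)&d<p,\\
T^R(t_{c-1})&p<c,\\
T^R(z)&p\text{ is a leaf of the left subtree of }T,\\
T^L(z)&p\text{ is a leaf of the right subtree of }T\text{, or }T\text{ is the leaf }p.
\end{cases}
\]

In the \textbf{Hecke model}, $M_{[a,b]}$ is the $\Lambda$-algebra of operators on $\Lambda[x_a,\dots,x_b]$ generated by $\hat\pi_a,\dots,\hat\pi_{b-1}$. The element $\one$ is the identity, $u_i$ is left multiplication by $\hat\pi_i$, concatenation is the tensor product, and
\[
J_p(m;z)f=(mf)(t_a,\dots,t_{p-1},z,t_p,\dots,t_{b-1}).
\]

In both models we put $I(m)=J_b(m;t_b)$.
\end{definition}

In the forest model, $I(F)=I_F$. In both models $u_i^2=\beta u_i$, so \eqref{eq:y} holds. We have $\one|\one=\one$, and $u_i$ acts on $m|m'$ through $m$ if $i<g$ and through $m'$ if $i>g$. On a one-point interval, $J_a(\one;z)$ is the substitution $x_a\mapsto z$.

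\begin{lemma}\label{lem:J}
The following hold in both models.
\begin{enumerate}
\item For $a\le p<b$,
\[
J_p(m;z)=J_{p+1}\big(y_p(z\ominus t_p)m;z\big),\qquad J_{p+1}(m;z)=J_p\big(y_p(t_p\ominus z)m;z\big).
\]
\item For $m\in M_{[a,g]}$, $m'\in M_{[g+1,b]}$ and $p\le g<q$,
\[
J_p(m|m';z)=J_p(m;z)\,J_{g+1}(m';t_g),\qquad J_q(m|m';z)=J_g(m;t_g)\,J_q(m';z).
\]
In particular, $I(m|m')=I(m)I(m')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) is read off from the definitions. The two identities in (1) are equivalent by \eqref{eq:y}, so it is enough to show that
\begin{equation}\label{eq:exchange}
J_p(m;z)-J_{p+1}(m;z)=(z\ominus t_p)\,J_{p+1}(u_pm;z).
\end{equation}

Let $m$ be a forest. A component containing neither $p$ nor $p+1$ contributes the same factor to all three terms. We follow the cases of Definition~\ref{def:u}. In the first, \eqref{eq:exchange} reads
\[
A^L(z)B^R(t_p)-A^L(t_p)B^R(z)=(z\ominus t_p)(A\vee B)^L(z),
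\]
which is the definition of $(A\vee B)^L$. In the second, it reads $T^R-T^L=\beta(z\ominus t_p)T^L$, which is \eqref{eq:LR}. In the third, $p$ and $p+1$ lie on the same side of the root of their component, and both sides vanish.

In the Hecke model, apply both sides to $f$. The left side is $z-t_p$ times the value of $\partial_p(mf)$ at a point with $(x_p,x_{p+1})=(z,t_p)$. As $\partial_p(mf)$ is symmetric in these two variables, we may use $(t_p,z)$ instead. There $\partial_p(mf)=\hat\pi_p(mf)/(1+\beta t_p)$, which gives the right side.
\end{proof}

\subsection{Double grove polynomials}\label{sec:grove}

In this subsection we use the forest model. The next definition deforms the vine model of \cite{BGNST}.

\begin{definition}
For $1\le k<N$, put
\[
A_k(z)=y_{N-1}(z\ominus t_{N-1})\cdots y_k(z\ominus t_k)\cdot y_{k+1}(t_{k+1}\ominus t_k)\cdots y_{N-1}(t_{N-1}\ominus t_k).
\]
The \textbf{double grove polynomials} $\gP_F\in\Lambda[\bx]$ are defined by
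\[
A_1(x_1)A_2(x_2)\cdots A_{N-1}(x_{N-1})\,\one=\sum_{F\text{ on }[1,N]}\gP_F\,F.
\]
\end{definition}

By Lemma~\ref{lem:words}, only the factors $y_i$ with $i$ a label of $F$ contribute to $\gP_F$. So $\gP_F$ does not depend on $N$.

Fix $n,d\ge1$. Let $V$ be the $\Lambda$-span of the monomials of degree at most $d$ in $x_1,\dots,x_n$, and let $V_{[a,b]}=V\cap\Lambda[x_a,\dots,x_b]$.

\begin{lemma}\label{lem:vanish}
If $T$ is a nontrivial tree with leaves $[a,b]$ and $b>d+2n$, then $T^L$ and $T^R$ vanish on $V_{[a,b]}$.
\end{lemma}

\begin{proof}
By \eqref{eq:LR} it suffices to treat $T^R$. Fix a monomial in $V_{[a,b]}$. For a vertex $v$ with subtree $T_v$, consider the part of the monomial in the variables of $T_v$, and let $d_v$ be its degree. Let $f_v(z)$ be the value on this part of $T_v^L$ if $v$ is a left child, and of $T_v^R$ otherwise. For internal $v$ with label $g$,
\[
f_v(z)=\lambda_v\cdot\frac{f_{v_L}(z)f_{v_R}(t_g)-f_{v_L}(t_g)f_{v_R}(z)}{z-t_g},
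\]
where $\lambda_v=1+\beta t_g$ if $v$ is a left child and $\lambda_v=1+\beta z$ otherwise. In particular, if $f_v=0$ for some $v$, then the same holds at the root.

If some terminal node $v$ has label greater than $n$, then $f_{v_L}=f_{v_R}=1$ and $f_v=0$. Suppose there is no such node. Then $\rho(v)\le n$ for every internal $v$. Internal nodes that are not left children have distinct values of $\rho$, so there are at most $n$ of them. Since $T$ has $b-a\ge b-n$ internal nodes, more than $d$ of them are left children.

Let $l_v$ count the internal nodes of $T_v$ that are left children in $T$. The displayed recursion gives $\deg_z f_v\le d_v-l_v$ by induction, where a negative bound means $f_v=0$. At the root the bound is negative.
\end{proof}

\begin{theorem}\label{thm:basis}
The polynomials $\gP_F$ form a $\Lambda$-basis of $\Lambda[\bx]$, and the coefficient of $\gP_F$ in $f$ is $I_F(f)$. At $\beta=0$, $\gP_F$ is the double forest polynomial. At $\bt=0$, it is the grove polynomial.
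\end{theorem}

\begin{proof}
Choose $n,d$ with $f\in V$, and take $N>d+2n$. We first note that
\begin{equation}\label{eq:free}
J_N(m;z)=I(m)\quad\text{on }V_{[k,N]},\qquad\text{for all }m\in M_{[k,N]}.
\end{equation}
Indeed, let $m$ be a forest. If its last component is nontrivial, both sides vanish by Lemma~\ref{lem:vanish}. Otherwise $z$ is substituted only for $x_N$, which does not occur in $V$.

Now let $m\in M_{[k+1,N]}$ and $m'=y_{k+1}(t_{k+1}\ominus t_k)\cdots y_{N-1}(t_{N-1}\ominus t_k)m$. By \eqref{eq:free} and Lemma~\ref{lem:J}, on $V_{[k,N]}$ we have
\begin{align*}
J_k(\one;z)\,I(m)&=J_k(\one;z)\,J_N(m;t_k)=J_k(\one;z)\,J_{k+1}(m';t_k)=J_k(\one|m';z)\\
&=J_N\big(A_k(z)(\one|m);z\big)=I\big(A_k(z)(\one|m)\big).
\end{align*}
Apply this for $k=N-1,\dots,1$, each time with a new indeterminate $z_k$ in place of $z$. We obtain $f(z_1,\dots,z_n)=I\big(A_1(z_1)\cdots A_{N-1}(z_{N-1})\one\big)f$. In other words,
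\begin{equation}\label{eq:expand}
f=\sum_F I_F(f)\,\gP_F.
\end{equation}
The sum is over forests on $[1,N]$, and $I_F(f)=0$ for all other indexed forests by Lemma~\ref{lem:vanish}.

Take $f=\fP_G(\bx;\bt)$ in \eqref{eq:expand} and set $\beta=0$. Theorem~\ref{thm:BGNST} gives $\gP_G|_{\beta=0}=\fP_G(\bx;\bt)$. A nontrivial $\Lambda$-linear relation among the $\gP_F$, divided by the largest possible power of $\beta$, would specialize to a nontrivial relation among double forest polynomials. So the $\gP_F$ are linearly independent, and the first assertion follows from \eqref{eq:expand}.

At $\bt=0$ we have $A_k(x_k)=y_{N-1}(x_k)\cdots y_k(x_k)$. Given a term in the expansion of the product, let $\kappa(v)$ be the set of $k$ for which $u_{\gamma(v)}$ is taken from $A_k$. Put $\kappa(i)=\{i\}$ for a leaf $i$. By Lemma~\ref{lem:words}, the terms contributing to $F$ correspond to the families of nonempty sets with
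\[
\max\kappa(v)\le\min\kappa(v_L),\qquad\max\kappa(v)<\min\kappa(v_R)
\]
at each internal node. The weight of such a term is $\prod_v\beta^{|\kappa(v)|-1}\prod_{k\in\kappa(v)}x_k$. This is the definition of the grove polynomial in \cite{NSTGrove}.
\end{proof}

Recall that $P_X=\gP_X$ for a forest $X$ and $P_X=\fG_X$ for a permutation $X$. We use the forest model in the first case and the Hecke model in the second.

\begin{proposition}\label{prop:dual}
The value $I(u_w\one)P_X$ is $\beta^{|w|-|X|}$ if $w$ is a word for $X$, and is $0$ otherwise.
\end{proposition}

\begin{proof}
For forests, combine Lemma~\ref{lem:words} with Theorem~\ref{thm:basis}. For a permutation $\sigma$, the value is $(\hat\pi_{w_1}\cdots\hat\pi_{w_\ell}\fG_\sigma)(\bt;\bt)$. A word $w'i$ is a word for $\sigma$ exactly when $\sigma s_i<\sigma$ and $w'$ is a word for $\sigma s_i$ or for $\sigma$. The claim therefore follows from \eqref{eq:groth} by induction on $\ell$.
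\end{proof}

\section{The Littlewood--Richardson rule}\label{sec:rule}

This section defines diagrams, states the rule, and proves it by induction on subtrees.

\subsection{Diagrams}\label{sec:diagrams}

Fix $r\ge1$ and an indexed forest $H$. For $i<j$, write $\alpha_{ji}=t_j\ominus t_i$.

\begin{definition}\label{def:labeling}
Give each internal node $v$ of $H$ a \textbf{color} $c(v)\in\{1,\dots,r\}$ and a \textbf{letter} $s(v)\in\Z_{>0}$. For each color $j$, define markers $\mu_j$ from the leaves upward, by $\mu_j(i)=i$ for a leaf $i$ and
\[
\mu_j(v)=\begin{cases}
\mu_j(v_R)&j<c(v),\\
\mu_j(v_L)&j>c(v),\\
s(v)&j=c(v)\text{ and }v\text{ is a right child},\\
s(v)+1&j=c(v)\text{ and }v\text{ is a left child or a root}.
\end{cases}
\]
The pair $(c,s)$ is an \textbf{$r$-labeling} of $H$ if every internal node $v$ satisfies
\begin{equation}\label{eq:valid}
\mu_{c(v)}(v_L)\le s(v)<\mu_{c(v)}(v_R).
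\end{equation}
\end{definition}

In an $r$-labeling, induction shows that $\mu_j(v)$ is a leaf of the subtree at $v$, and that $\mu_j(v_L)\le\mu_j(v)\le\mu_j(v_R)$.

\begin{definition}\label{def:diagram}
Fix an $r$-labeling and a color $j$. For an internal node $v$, put
\[
g=\gamma(v),\quad p=\mu_j(v_L),\quad q=\mu_j(v_R),\quad k'=\min(\mu_j(v),g),\quad k''=\max(\mu_j(v),g+1).
\]
The \textbf{block} $B_j(v)$ starts with the \textbf{forced} letter $s(v)$ if $c(v)=j$, and has no forced letter otherwise. It continues with two possibly empty runs of \textbf{optional} letters,
\[
(k'-1,k'-2,\dots,p)\quad\text{and}\quad(k'',k''+1,\dots,q-1).
\]
A letter $h$ has weight $\alpha_{gh}$ in the first run and weight $\alpha_{hg}$ in the second.

If $v$ is the root of a component with last leaf $b$, it has a further block
\[
C_j(v)=(b-1,b-2,\dots,\mu_j(v))
\]
of optional letters, in which $h$ has weight $\alpha_{bh}$.

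To form the word $\Omega_j$, go through the nontrivial components from left to right. For each one, write the block $C_j$ of its root, followed by its blocks $B_j(v)$ in preorder (node, left subtree, right subtree).

An \textbf{$r$-diagram} $D$ on $H$ is an $r$-labeling together with, for each $j$, a subword $w^j$ of $\Omega_j$ containing all its forced letters. Subwords are regarded as sets of positions. The \textbf{weight} $\wt(D)$ is the product of the weights of the optional letters in $w^1,\dots,w^r$.
\end{definition}

\begin{theorem}\label{thm:main}
Let each of $X_1,\dots,X_r$ be an indexed forest or a permutation. The coefficient of $\gP_H$ in $P_{X_1}\cdots P_{X_r}$ is
\[
\sum_D\beta^{\sum_j(|w^j|-|X_j|)}\,\wt(D),
\]
summed over the $r$-diagrams $D$ on $H$ in which each $w^j$ is a word for $X_j$.
\end{theorem}

\begin{example}
Let $F=(1\vee2)\vee3$ and $G=1\vee(2\vee3)$, so that
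\[
\gP_F=(x_1\ominus t_1)(x_1\ominus t_2),\qquad\gP_G=(x_1\ominus t_1)(x_2\ominus t_1).
\]
Their words have the forms $2\cdots21\cdots1$ and $1\cdots12\cdots2$. Let $H=(1\vee(2\vee3))\vee4$. Two labelings of $H$ contribute to the coefficient of $\gP_H$ in $\gP_F\gP_G$. In the table, forced letters are bold and a subscript $ji$ indicates the weight $\alpha_{ji}$.
\[
\begin{array}{c|c|c|c}
(c,s)\text{ from the root down}&\Omega_1&\Omega_2&\text{contribution}\\ \hline
(1,2),(1,1),(2,2)&3_{43}\,\mathbf{2}\,2_{32}\,\mathbf{1}\,2_{21}&3_{43}\,2_{42}\,1_{41}\,\mathbf{2}&(1+\beta\alpha_{32})\alpha_{41}\\
(2,1),(1,1),(2,2)&2_{32}\,\mathbf{1}\,2_{21}&3_{43}\,2_{42}\,\mathbf{1}\,1_{31}\,\mathbf{2}&\alpha_{32}(1+\beta\alpha_{31})
\end{array}
\]
The sum agrees with the direct evaluation
\[
I_H(\gP_F\gP_G)=\frac{(1+\beta t_3)(t_3+t_4-t_1-t_2)}{(1+\beta t_1)(1+\beta t_2)}.
\]
At $\beta=0$ the coefficient is $(t_4-t_1)+(t_3-t_2)$. Thus, beyond the Monk case, an off-diagonal coefficient of degree one need not be a single root.
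\end{example}

\subsection{Proof of the rule}

The following lemma accounts for one node and one color.

\begin{lemma}\label{lem:cross}
In either model, let $a\le p\le g<q\le b$. Take $m\in M_{[a,g]}$ and $m'\in M_{[g+1,b]}$ with coefficients in $\Lambda$, and put $\varphi=J_p(m;z)$ and $\psi=J_q(m';z)$. For $p\le k\le q$, let $k'=\min(k,g)$, $k''=\max(k,g+1)$ and
\[
m_k=y_{k'-1}(t_g\ominus t_{k'-1})\cdots y_p(t_g\ominus t_p)\cdot y_{k''}(t_{k''}\ominus t_g)\cdots y_{q-1}(t_{q-1}\ominus t_g)\,(m|m').
\]
Then
\begin{gather}
\varphi(z)\psi(t_g)=J_p(m_p;z),\qquad\varphi(t_g)\psi(z)=J_q(m_q;z),\label{eq:ends}\\
D^L(\varphi,\psi)=\sum_{s=p}^{q-1}J_{s+1}(u_sm_{s+1};z),\qquad D^R(\varphi,\psi)=\sum_{s=p}^{q-1}J_s(u_sm_s;z).\label{eq:steps}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:J}(1) with $z=t_g$,
\begin{align*}
\varphi(t_g)&=J_g\big(y_{g-1}(t_g\ominus t_{g-1})\cdots y_p(t_g\ominus t_p)m;\,t_g\big),\\
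\psi(t_g)&=J_{g+1}\big(y_{g+1}(t_{g+1}\ominus t_g)\cdots y_{q-1}(t_{q-1}\ominus t_g)m';\,t_g\big).
\end{align*}
Lemma~\ref{lem:J}(2) now gives \eqref{eq:ends}.

Next, for $p\le s<q$ we have
\[
m_{s+1}=y_s(t_g\ominus t_s)\,m_s.
\]
For $s<g$ this is the definition. For $s=g$ it holds because $m_{g+1}=m_g$ and $y_g(0)=1$. For $s>g$, the two runs act on different factors of $m|m'$, so $m_s=y_s(t_s\ominus t_g)m_{s+1}$, and we invert using \eqref{eq:y}.

Combining this with Lemma~\ref{lem:J}(1) and \eqref{eq:y} eliminates $t_s$:
\[
J_s(m_s;z)=J_{s+1}\big(y_s(z\ominus t_g)m_{s+1};z\big),\qquad J_{s+1}(m_{s+1};z)=J_s\big(y_s(t_g\ominus z)m_s;z\big).
\]
Equivalently,
\begin{align*}
J_s(m_s;z)-J_{s+1}(m_{s+1};z)&=(z\ominus t_g)\,J_{s+1}(u_sm_{s+1};z),\\
J_{s+1}(m_{s+1};z)-J_s(m_s;z)&=(t_g\ominus z)\,J_s(u_sm_s;z).
\end{align*}
Sum over $s$ and use \eqref{eq:ends} to obtain \eqref{eq:steps}.
\end{proof}

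\begin{proof}[Proof of Theorem~\ref{thm:main}]
For color $j$ we use the model belonging to $X_j$. For a functional $\varphi$, let $\Delta\varphi$ be the multilinear map $(f_1,\dots,f_r)\mapsto\varphi(f_1\cdots f_r)$. Let $\bigotimes_j\varphi_j$ be the map $(f_1,\dots,f_r)\mapsto\prod_j\varphi_j(f_j)$. Evaluating on monomials shows that, for functionals on adjacent intervals,
\begin{equation}\label{eq:delta}
\Delta\varphi=\sum\bigotimes_j\varphi_j\ \text{ and }\ \Delta\psi=\sum\bigotimes_j\psi_j\quad\Longrightarrow\quad\Delta(\varphi\psi)=\sum\sum\bigotimes_j\varphi_j\psi_j.
\end{equation}

To a sequence of blocks we attach an operator, by replacing each forced letter $h$ with $u_h$ and each optional letter $h$ of weight $\alpha$ with $y_h(\alpha)$. For a vertex $v$ of $H$ with subtree $T_v$, let $Y_j(v)$ be the operator of the blocks $B_j$ of $T_v$, taken in preorder. Let $\theta_v=T_v^R$ if $v$ is a right child, and $\theta_v=T_v^L$ otherwise. We claim that
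\begin{equation}\label{eq:claim}
\Delta\theta_v=\sum_{(c,s)}\bigotimes_jJ_{\mu_j(v)}\big(Y_j(v)\one;z\big),
\end{equation}
where $(c,s)$ runs over the assignments of colors and letters to the internal nodes of $T_v$ that satisfy \eqref{eq:valid}.

If $v$ is a leaf, then $\theta_v$ is a ring homomorphism and \eqref{eq:claim} is clear. Let $v$ be internal with label $g$. Then $\theta_v=D^*(\theta_{v_L},\theta_{v_R})$, where $*=R$ if $v$ is a right child and $*=L$ otherwise. Expand $\Delta\theta_{v_L}$ and $\Delta\theta_{v_R}$ by induction. Take one term $\bigotimes_j\varphi_j$ from the first expansion and one term $\bigotimes_j\psi_j$ from the second. Put
\[
\xi_j=\varphi_j(z)\psi_j(t_g),\qquad\eta_j=\varphi_j(t_g)\psi_j(z).
\]
By \eqref{eq:delta}, this pair contributes $\bigotimes_j\xi_j-\bigotimes_j\eta_j$ to $\Delta\theta_v$, divided by $z\ominus t_g$ if $*=L$ and by $-(t_g\ominus z)$ if $*=R$. Changing one tensor factor at a time, we write this contribution as
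\[
\sum_{c=1}^r\eta_1\otimes\cdots\otimes\eta_{c-1}\otimes D^*(\varphi_c,\psi_c)\otimes\xi_{c+1}\otimes\cdots\otimes\xi_r.
\]

Apply Lemma~\ref{lem:cross} to the $j$th factor, with $p=\mu_j(v_L)$, $q=\mu_j(v_R)$, $m=Y_j(v_L)\one$ and $m'=Y_j(v_R)\one$.
\begin{itemize}
\item For $j<c$, the new marker is $q$.
\item For $j>c$, the new marker is $p$.
\item For $j=c$, we get one term for each $s$ with $p\le s<q$. It has the extra operator $u_s$, and its marker is $s$ if $*=R$ and $s+1$ if $*=L$.
\end{itemize}
These are the rules of Definition~\ref{def:labeling} with $c(v)=c$ and $s(v)=s$. In every case, the operator applied to $m|m'=Y_j(v_L)Y_j(v_R)\one$ is that of the block $B_j(v)$. This proves \eqref{eq:claim}.

Now let $v$ be the root of a component with last leaf $b$, and set $z=t_b$. Lemma~\ref{lem:J}(1) moves each marker to $b$:
\[
J_{\mu_j(v)}\big(Y_j(v)\one;t_b\big)=I\big(y_{b-1}(t_b\ominus t_{b-1})\cdots y_{\mu_j(v)}(t_b\ominus t_{\mu_j(v)})\,Y_j(v)\one\big).
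\]
The new operator is that of $C_j(v)$. A trivial component contributes $I(\one)$ in each color. Multiply over all components, using \eqref{eq:delta} and $I(m|m')=I(m)I(m')$. Then expand every factor $y_h(\alpha)=1+\alpha u_h$. The result is
\[
I_H(f_1\cdots f_r)=\sum_D\wt(D)\prod_{j=1}^rI(u_{w^j}\one)f_j,
\]
summed over all $r$-diagrams on $H$. Take $f_j=P_{X_j}$ and apply Theorem~\ref{thm:basis} and Proposition~\ref{prop:dual}.
\end{proof}

\subsection{Positivity and specializations}

\begin{corollary}
The coefficient $C$ in Theorem~\ref{thm:main} lies in $\Z_{\ge0}[\beta,\alpha_{21},\alpha_{32},\dots]$. At $\beta=-1$,
\[
(-1)^{|H|-\sum_j|X_j|}\,C\in\Z_{\ge0}\Big[\frac{1-t_{i+1}}{1-t_i}-1:\ i\ge1\Big].
\]
\end{corollary}

\begin{proof}
Give $\beta$ degree $-1$ and each $\alpha_{ji}$ degree $1$. By \eqref{eq:add}, $\alpha_{ji}$ is a homogeneous polynomial with nonnegative coefficients in $\beta$ and the $\alpha_{k+1,k}$. A diagram uses $\sum_j|w^j|-|H|$ optional letters, so its term has degree $\sum_j|X_j|-|H|$. At $\beta=-1$ we have $-\alpha_{i+1,i}=(1-t_{i+1})/(1-t_i)-1$, and the sign follows from the degree.
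\end{proof}

The second statement has the form of the positivity theorem of \cite{AGM}. Write $\wt_0(D)$ for the value of $\wt(D)$ at $\beta=0$, a product of positive roots.

\begin{corollary}\label{cor:forest}
The coefficient of $\fP_H(\bx;\bt)$ in $\fP_F(\bx;\bt)\fP_G(\bx;\bt)$ is $\sum_D\wt_0(D)$, summed over the $2$-diagrams on $H$ in which $w^1$ and $w^2$ are Sylvester words of $F$ and $G$.

Its coefficient in the double Schubert polynomial of $\sigma$ is $\sum_D\wt_0(D)$, summed over the $1$-diagrams on $H$ in which $w^1$ is a reduced word of $\sigma$.
\end{corollary}

\begin{proof}
At $\beta=0$, only the diagrams with $|w^j|=|X_j|$ for all $j$ survive in Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:grove}
The coefficient of the grove polynomial of $H$ in the product of those of $F$ and $G$ is $\beta^{|H|-|F|-|G|}$ times the number of $2$-labelings of $H$ with the following property. Read in preorder, the letters of color $1$ form a word for $F$, and the letters of color $2$ form a word for $G$.
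\end{corollary}

\begin{proof}
At $\bt=0$, every optional letter has weight $0$.
\end{proof}

\section{Pieri and shuffle rules}\label{sec:special}

This section applies the rule to forests that have only one Sylvester word.

\begin{lemma}\label{lem:local}
Suppose that a letter $h$ occurs in $\Omega_j$ in a block of the node $v$. Then every later occurrence of $h-1$ or $h+1$ lies in a block of $v$ or of a descendant of $v$.
\end{lemma}

\begin{proof}
The letters in the blocks of a node are labels of its subtree. So $h\le b-1$, where $b$ is the last leaf below $v$. Every other later block belongs to a subtree lying entirely to the right of $b$, and its letters are at least $b+1$.
\end{proof}

For $i,k\ge1$, define
\[
\mathsf h_k^{(i)}=\fG_{s_{i+k-1}\cdots s_{i+1}s_i},\qquad\mathsf e_k^{(i)}=\fG_{s_{i-k+1}\cdots s_{i-1}s_i},
\]
the latter for $k\le i$. At $\beta=0$ and $\bt=0$ these are $h_k(x_1,\dots,x_i)$ and $e_k(x_1,\dots,x_i)$. Let $h^+$ denote one or more consecutive copies of the letter $h$.

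\begin{corollary}[Equivariant Pieri rules]\label{cor:pieri}
The coefficient of $\gP_H$ in $\gP_F\,\mathsf h_k^{(i)}$ is
\[
\sum_D\beta^{|w^1|+|w^2|-|F|-k}\,\wt(D),
\]
summed over the $2$-diagrams on $H$ in which $w^1$ is a word for $F$ and $w^2=(i+k-1)^+\cdots(i+1)^+\,i^+$. The same formula holds for $\gP_F\,\mathsf e_k^{(i)}$, with $w^2=(i-k+1)^+\cdots(i-1)^+\,i^+$.

In both cases, only the node with label $i$ and its ancestors can have color $2$. Both $\mathsf h_k^{(i)}$ and $\mathsf e_k^{(i)}$ are themselves double grove polynomials.
\end{corollary}

\begin{proof}
Let $\sigma=s_{i+k-1}\cdots s_i$. A word for $\sigma$ uses exactly the letters $i,\dots,i+k-1$. It has no $h$ before an $h+1$, because $s_hs_{h+1}\not\le\sigma$ in Bruhat order. So it has the stated form, and every word of that form is a word for $\sigma$. The other permutation is treated in the same way, and the formulas follow from Theorem~\ref{thm:main}.

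Suppose that $v$ has color $2$. In $w^2$, each letter other than $i$ is followed at some later position by the letter one step closer to $i$. Starting from $s(v)$ and applying Lemma~\ref{lem:local} repeatedly, we find $i$ in a block of the subtree at $v$. Hence $i$ is a label of this subtree.

Finally, the two sets of words are the words for the left comb and the right comb with $k$ nodes and terminal label $i$. By Theorem~\ref{thm:main} with $r=1$, each of the two Grothendieck polynomials has the same expansion as the double grove polynomial of its comb.
\end{proof}

\begin{example}
Let $F$ have the nontrivial components $1\vee2$ and $3\vee4$, and let $H=(1\vee((2\vee3)\vee4))\vee5$. For $i=k=2$ in the $h$-rule, with $\beta=0$ and $\bt=0$, two labelings contribute. From the root down they are
\[
(2,3),(1,1),(1,3),(2,2)\qquad\text{and}\qquad(1,3),(1,1),(2,3),(2,2).
\]
This recovers the coefficient $2$ that is obtained in \cite{BLW} from two chains of Tamari moves.
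\end{example}

Fix $n$. A forest $F$ is a \textbf{zigzag} if $\LTer(F)\subseteq\{n\}$. Its internal nodes then form a chain, so it has a unique Sylvester word. The double forest polynomials of zigzags are the double fundamental quasisymmetric polynomials in $x_1,\dots,x_n$, as in \cite{BGNST}.

\begin{corollary}[Equivariant shuffle rule]\label{cor:shuffle}
Let $F$ and $G$ be zigzags with Sylvester words $\mathbf a$ and $\mathbf b$. Then
\[
\fP_F(\bx;\bt)\,\fP_G(\bx;\bt)=\sum_{H\text{ zigzag}}\Big(\sum_D\wt_0(D)\Big)\fP_H(\bx;\bt),
\]
where $D$ runs over the $2$-diagrams on $H$ with $w^1=\mathbf a$ and $w^2=\mathbf b$. In each such diagram, the letters $s(v)$ read down $H$ form a shuffle of a subword of $\mathbf a$ with a subword of $\mathbf b$. Each of the remaining $|F|+|G|-|H|$ letters of $\mathbf a$ and $\mathbf b$ contributes one positive root.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:forest} and Definition~\ref{def:diagram}, we only have to show that a contributing forest $H$ is a zigzag. Let $v$ be a terminal node of $H$, with label $i$ and color $j$. Then $s(v)=i$ by \eqref{eq:valid}, and $B_j(v)$ consists of this letter alone. By Lemma~\ref{lem:local}, neither $i-1$ nor $i+1$ occurs later in $w^j$. A non-terminal node with label $i$ has a descendant with label $i-1$ or $i+1$. So $i$ is a terminal label of $F$ or of $G$, and $i=n$.
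\end{proof}

\end{document}
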